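\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title[Logarithmic Hamiltonians and the Conley Conjecture]
{On the Contact Conley Conjecture via Logarithmic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the contact Conley conjecture for
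  prequantization circle bundles with symplectically aspherical base,
  in the form established by Ginzburg and Shon. The proof compares the
  ordinary Floer homology of two Hamiltonians on the symplectization
  below a fixed action level. These are the truncated logarithms of
  the radial coordinates of the given contact form and of the
  connection form. Contact homology, global symplectic homology and
  the linking number filtration are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the contact Conley conjecture of Ginzburg and
Shon, \cite[Thm.\ 6.5]{GS}. Their theorem concerns a prequantization
circle bundle $M$ over a symplectically aspherical base with torsion
free fundamental group. It asserts that every Reeb flow on $M$ has
infinitely many simple closed orbits, provided that no orbit in the
class $\ff$ of the fiber is a symplectically degenerate maximum. The
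precise statement is Theorem \ref{thm:ccc}.

The proofs of this type of result follow the scheme of Salamon and
Zehnder, \cite{SZ}. One finds, for every $k$, a closed orbit in the
class $\ff^k$ with non-zero local homology in a certain extreme
degree. An index estimate then shows that for a large prime $k$ this
orbit is not an iterate. The difficulty lies in the first step. So far
it has been handled by constructing a homology theory of Reeb orbits
which sees the class $\ff^k$, proving that it is independent of the
contact form, and computing it for the connection form $\alpha_0$. In
\cite{GGM15,GGM18} this theory is contact homology. In \cite{GS} it is
the graded group of a linking number filtration on the positive
$S^1$-equivariant symplectic homology of a non-exact filling.

We observe that no such theory is needed. Let $\alpha=f\alpha_0$, and
let $r$ and $\rho=r/f$ be the radial coordinates of $\alpha_0$ and
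$\alpha$ on the symplectization. The one-periodic orbits of the single
Hamiltonian $\log\rho$ correspond to \emph{all} closed Reeb orbits of
$\alpha$, and an orbit of period $T$ has action $1+\log T$. Moreover,
\[
  \log\rho=\log r-\log f
\]
is a \emph{bounded} perturbation of $\log r$. In the class $\ff^k$,
the action functional of $\log r$ has just one critical manifold, a
copy of $M$. Its fundamental class survives a bounded perturbation,
and this gives the required orbit. Thus one continuation estimate
replaces the direct limits, the invariance theorem, the passage to the
positive part and the global equivariant theory. Beyond standard
Hamiltonian Floer theory, the only analysis needed is a short lemma
keeping Floer cylinders away from the negative end.

Several ingredients have precedents. Floer theory in the
symplectization of a contact manifold without contractible Reeb orbits
was developed in \cite{AFM,MN} for the Rabinowitz functional. Kerman,
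\cite{Ke}, used Hamiltonian Floer theory in the symplectization under
a pinching condition on $f$. Comparison with a model Hamiltonian in an
action window is a classical device; see, e.g., \cite{BPS}. The idea
of controlling the class $\ff^k$ by positivity of intersections with
the zero section of the associated line bundle comes from \cite{GS}.
The final index argument is that of \cite{SZ,GGM15,GS}. Our
contribution is the use of the logarithm, for which we know of no
earlier source, and the resulting shortcut. No result of \cite{GS} is
used in the proof.

Section \ref{sec:prelim} fixes conventions and lists the properties of
local Floer homology that we need. Section \ref{sec:floer} contains
the compactness lemma. In Section \ref{sec:log} we find the orbits,
and in Section \ref{sec:ccc} we state and prove the theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}
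\label{sec:conv}

Let $(B^{2m},\sigma)$ be a closed connected symplectic manifold which
is symplectically aspherical, i.e., both $[\sigma]$ and $c_1(TB)$
vanish on $\pi_2(B)$. Let $p\colon M\to B$ be a prequantization
bundle. This is a principal bundle with group $S^1=\R/\Z$ and a
connection form $\alpha_0$ such that $d\alpha_0=p^*\sigma$. The Reeb
flow $\psi_t$ of $\alpha_0$ is the circle action. We fix a contact
form $\alpha=f\alpha_0$, where $f>0$. All homology groups have
rational coefficients.

The class $\ff\in\pi_1(M)$ of the fiber generates the kernel of
$\pi_1(M)\to\pi_1(B)$. It is central, being represented by an orbit of
a circle action, so we may regard $\ff^k$ as a free homotopy class. It
has infinite order, because the boundary map $\pi_2(B)\to\pi_1(S^1)$
is given, up to sign, by integrating $\sigma$.

On $M\times(0,\infty)$, with second coordinate $r$, set
\[
  \rho=r/f,\qquad \lambda=r\alpha_0=\rho\alpha,\qquad \omega=d\lambda .
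\]
The Hamiltonian vector field and the action functional are defined by
\[
  i_{X_H}\omega=-dH,\qquad
  \CA_H(\gamma)=\int_\gamma\lambda-\int_{S^1}H(t,\gamma(t))\,dt .
\]
For $H=h(\rho)$, the field $X_H$ is $h'(\rho)$ times the Reeb field of
$\alpha$. Hence, on a level where $h'>0$, the circles of one-periodic
orbits of $H$ correspond to the closed Reeb orbits $x$ of period $T$,
with
\begin{equation}
  \label{eq:orbits}
  T=h'(\rho),\qquad \CA_H=\rho h'(\rho)-h(\rho).
\end{equation}
We denote the circle corresponding to $x$ by $\Gamma_x$. Floer
trajectories are the negative gradient lines of $\CA_H$, i.e., the
solutions of $\p_su=J(\p_tu-X_H)$ for an $\omega$-compatible $J$.
Where $H$ is locally constant, they become $J$-holomorphic after the
sign of $s$ is changed.

The tangent bundle of $M\times(0,\infty)$ splits $S^1$-invariantly as
$p^*TB\oplus\C$. Along a loop $\gamma$ with contractible projection,
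we trivialize it using a disk in $B$ bounded by $p\circ\gamma$. Since
$c_1(TB)$ vanishes on $\pi_2(B)$, the homotopy class of this
trivialization does not depend on the disk. It is compatible with
homotopies and with iteration. Floer homology is then graded by the
Conley--Zehnder index, normalized as in \cite{GG,GS}, and the mean
index satisfies $\hmu(x^k)=k\hmu(x)$.

\subsection{Local Floer homology}

Let $\Gamma$ be a compact connected set of one-periodic orbits of $H$
which is isolated in the loop space and has constant action. The local
Floer homology $\HF(H,\Gamma)$ is the homology of the complex
generated by the orbits into which $\Gamma$ splits under a small
non-degenerate perturbation. We use the following standard properties;
see \cite{Fl,Po,SZ}, \cite[Sect.\ 3]{Gi} and \cite[Sect.\ 2]{McL}.

\begin{itemize}
\item[(LF1)] The group $\HF(H,\Gamma)$ does not change under a
  deformation of $H$ during which $\Gamma$ remains a uniformly
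  isolated set of orbits.

\item[(LF2)] Suppose that the orbits of $H$ in an action window form
  finitely many such sets $\Gamma_i$. Then the Floer homology of the
  window is computed by a complex filtered by the action, whose
  associated graded complex has homology
  $\bigoplus_i\HF(H,\Gamma_i)$. The same holds for the local homology
  of a set which splits into finitely many sets $\Gamma_i$ under a
  small perturbation.

\item[(LF3)] Suppose that a function $K$ on a $2n$-dimensional
  symplectic manifold has a Morse--Bott maximum along a closed
  submanifold $\Sigma$. Then
  $\HF_q(\tau K,\Sigma)\cong\Ho_{q+n}(\Sigma)$ for small $\tau>0$.
\end{itemize}

The last property expresses the fact that the Floer complex of a
$C^2$-small autonomous Hamiltonian $H$ is the Morse complex of $-H$
with degrees lowered by $n$.

\section{Floer homology in the symplectization}
\label{sec:floer}

In this section $k\geq1$ is fixed, and all loops are in the class
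$\ff^k$. We also fix constants $c>0$ and $0<2\eps<R$, and work in
$X=M\times(\eps,\infty)$.

\subsection{Compactness}

Let $p\colon E\to B$ be the Hermitian line bundle associated with $M$,
and let $|z|$ be the fiberwise norm. Setting $r=\eps+|z|^2$ identifies
$X$ with the complement of the zero section $B\subset E$. The form
$|z|^2\alpha_0$ is smooth on $E$. Hence
\[
  \omega=\eps\,p^*\sigma+d\big(|z|^2\alpha_0\big)
\]
extends to a symplectic form on $E$, which vanishes on
$\pi_2(E)=\pi_2(B)$. Choose a $\sigma$-compatible almost complex
structure $J_B$ on $B$. Let $J_0$ be the $\omega$-compatible structure
on $E$ equal to $i$ on the fibers and to $J_B$ on the horizontal
spaces of the connection.

Call a time-dependent pair $(H,J)$ on $X$ \emph{admissible} if
\[
  (H,J)=(-c,J_0)\ \text{ for } r\leq2\eps,\qquad
  (H,J)=(c,J_0)\ \text{ for } r\geq R .
\]
Such a pair extends to $E$. The orbits of $H$ in the class $\ff^k$ are
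non-constant, and so lie in the region $2\eps<r<R$.

\begin{Lemma}
  \label{lem:compact}
  Consider a $C^\infty$-bounded family of admissible pairs, or of
  homotopies of admissible pairs. Let $u_i\colon\R\times S^1\to X$ be
  Floer trajectories for this family, connecting orbits in the class
  $\ff^k$. Assume that their energies are bounded and that the action
  of every loop $u_i(s,\cdot)$ is at most $c$. Then all $u_i$ lie in
  one compact subset of $X$.
\end{Lemma}

\begin{proof}
  The form $-dr\circ J_0$ is a positive constant multiple of
  $|z|^2\alpha_0$, whose differential
  $dr\wedge\alpha_0+|z|^2p^*\sigma$ is non-negative on complex lines.
  Thus $r\circ u_i$ is subharmonic where it exceeds $R$, and
  $r\circ u_i\leq R$ by the maximum principle. So the $u_i$ lie in a
  compact subset of $E$. Since $E$ has no non-constant holomorphic
  spheres, there is no bubbling, and their derivatives are uniformly
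  bounded in $E$.

  It remains to keep the $u_i$ away from $B$. Suppose that, along a
  subsequence, $u_i(s_i,t_i)$ tends to a point of $B$. After
  translating in $s$ and passing to a further subsequence, we may
  assume that $s_i=0$ and that $u_i$ converges in $C^\infty_{\rm loc}$
  to a map $u\colon\R\times S^1\to E$ of finite energy which meets
  $B$.

  The set $u^{-1}(B)$ is closed, and we claim that it is also open.
  Near one of its points, $u$ is $J_0$-holomorphic (with $s$
  reversed). It is therefore a holomorphic section of the pull-back of
  $E$ by $p\circ u$. Either this section vanishes near the point, or
  it has an isolated zero of non-zero degree there. Such a zero would
  force the $C^0$-close maps $u_i$ to meet $B$, which they do not.
  This proves the claim, and so $u$ lies entirely in $B$. By removal
  of singularities, $u$ extends to a holomorphic sphere in $B$. Hence
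  it is constant.

  Thus the loops $\gamma_i=u_i(0,\cdot)$ converge in $C^\infty$ to a
  point of $B$. Trivialize $E$ over a ball around this point, and
  write $\alpha_0=d\theta+p^*\beta$ with $\theta\in\R/\Z$. Since $\ff$
  has infinite order, $\gamma_i$ winds exactly $k$ times in $\theta$.
  Therefore
  \[
    \int_{\gamma_i}\lambda
    =\eps k+\int_{\gamma_i}\big(\eps\,p^*\beta+|z|^2\alpha_0\big)
    \longrightarrow\eps k ,
  \]
  because the last integrand is a smooth form on $E$ near the limit
  point. The Hamiltonian equals $-c$ near $B$. So the action of
  $\gamma_i$ tends to $c+\eps k>c$, a contradiction.
\end{proof}

\subsection{Filtered Floer homology}

By Lemma \ref{lem:compact}, below the action level $c$ all Floer
trajectories in question stay in a compact part of the exact
symplectic manifold $X$. The usual construction of filtered Floer
homology therefore applies; cf.\ \cite[Sect.\ 4]{BPS}. Non-degeneracy
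and transversality are achieved by perturbations supported in
$2\eps<r<R$, where the orbits lie; see \cite{FHS}. For an admissible
$H$ and a number $a<c$ which is not an action value, we obtain the
homology $\HF^a(H)$ of the orbits in the class $\ff^k$ with action
less than $a$.

Let $H_0$ and $H$ be admissible with $\sup|H-H_0|<\delta$, and let
$a+2\delta<c$. Along a Floer trajectory of a homotopy
$H^s=H_0+b(s)(H-H_0)$, we have
\[
  \frac{d}{ds}\CA_{H^s}\big(u(s,\cdot)\big)
  \leq-\|\p_su\|^2_{L^2(S^1)}+\delta\,|b'(s)| .
\]
The continuation maps between $H_0$ and $H$ use functions $b$ of total
variation $1$. The chain homotopy for their composition uses functions
of total variation at most $2$. So the trajectories starting below the
level $a$ have bounded energy and stay below $a+2\delta<c$, and Lemma
\ref{lem:compact} applies to them. Provided that the three levels are
not action values, we obtain maps
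\begin{equation}
  \label{eq:cont}
  \HF^{a}(H_0)\longrightarrow\HF^{a+\delta}(H)
  \longrightarrow\HF^{a+2\delta}(H_0)
\end{equation}
whose composition is induced by the inclusion of complexes.

\section{Logarithmic Hamiltonians}
\label{sec:log}

By \eqref{eq:orbits}, a closed Reeb orbit $x$ of period $T$ gives a
circle $\Gamma_x$ of one-periodic orbits of $\log\rho$ on the level
$\rho=1/T$. The next proposition is the only global step of the proof.

\begin{Proposition}
  \label{prop:main}
  Let $k\geq1$, and assume that $\alpha$ has only finitely many closed
  Reeb orbits in the class $\ff^k$. Then $\HF_m(\log\rho,\Gamma_x)\neq0$
  for at least one such orbit $x$.
\end{Proposition}

\begin{proof}
  Fix $\delta>\max|\log f|$. Choose $a>1+\log k$ so that $a+\delta$ is
  not of the form $1+\log T$, where $T$ is the period of an orbit of
  $\alpha$ in the class $\ff^k$. Choose $N>a+2\delta$ so large that
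  all closed Reeb orbits of $\alpha$ and $\alpha_0$ have period
  greater than $e^{-N}$. Let $\chi\colon\R\to\R$ be a smooth odd
  function with $0\leq\chi'\leq1$, equal to the identity on $[-N,N]$
  and to a constant $c\geq N$ on $[N+1,\infty)$. Set
  \[
    H=\chi(\log\rho),\qquad H_0=\chi(\log r).
  \]
  Both Hamiltonians are admissible when $\eps$ is small and $R$ is
  large. Since $\chi$ is $1$-Lipschitz, $\sup|H-H_0|<\delta$.

  {\bf Step 1: the orbits.} By \eqref{eq:orbits}, a non-constant
  one-periodic orbit of $H$ on the level $\log\rho=\tau$ has Reeb
  period $\chi'(\tau)e^{-\tau}$ and action $\chi'(\tau)-\chi(\tau)$.
  For $\tau\geq N$, the period would be at most $e^{-N}$, which is
  impossible. For $\tau\leq-N$, the action is at least $N$. For
  $|\tau|<N$, we have $H=\log\rho$ near the orbit.

  Thus the orbits of $H$ in the class $\ff^k$ with action less than
  $N$ form finitely many circles $\Gamma_x$ of orbits of $\log\rho$,
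  with actions $1+\log T$. In the same way, the orbits of $H_0$ in
  this class with action less than $N$ form a single family
  $\Gamma_0$. It consists of the $k$-fold covered fibers on the level
  $\Sigma=\{r=1/k\}\cong M$, and its action is $1+\log k<a$. By (LF2),
  \begin{equation}
    \label{eq:model}
    \HF(H_0,\Gamma_0)\cong\HF^a(H_0)
    \xrightarrow{\ \cong\ }\HF^{a+2\delta}(H_0),
  \end{equation}
  where the arrow is induced by the inclusion.

  {\bf Step 2: the homology of $\Gamma_0$.} We pass to a rotating
  frame, as in \cite{Se}. The flow $\psi_t$ is generated by the
  Hamiltonian $r$ and preserves $\lambda$, $r$ and $J_0$. The
  substitution $u(s,t)=\psi_{kt}(v(s,t))$ turns the Floer equation for
  $H_0$ near $\Gamma_0$ into the Floer equation for
  \[
    K=\log r-kr
  \]
  near the constant loops in $\Sigma$. It preserves the
  trivializations chosen in Section \ref{sec:conv}, and in these
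  trivializations the linearized operators are the same. So it also
  preserves indices and orientations, and
  $\HF(H_0,\Gamma_0)\cong\HF(K,\Sigma)$.

  The function $K$ has a Morse--Bott maximum along $\Sigma$. For
  $0<\tau\leq1$, the flow of $\tau K$ rotates the fibers with speed
  $\tau(1/r-k)$. On a fixed neighborhood of $\Sigma$, this speed is
  less than $1$ in absolute value and vanishes only on $\Sigma$. Hence
  $\Sigma$ is uniformly isolated. By (LF1) and (LF3) with $n=m+1$,
  \[
    \HF_m(H_0,\Gamma_0)\cong\Ho_{2m+1}(M)=\Q ,
  \]
  since $M$ is closed, connected and orientable.

  {\bf Step 3: comparison.} By \eqref{eq:cont}, the isomorphism in
  \eqref{eq:model} factors through $\HF^{a+\delta}(H)$. Therefore
  $\HF^{a+\delta}_m(H)\neq0$ by Step 2. Now Step 1 and (LF2) give an
  orbit $x$ with $\HF_m(\log\rho,\Gamma_x)\neq0$.
\end{proof}

\section{Contact Conley conjecture}
\label{sec:ccc}

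\subsection{Local symplectic homology}

The hypothesis of the theorem is phrased in terms of local symplectic
homology. We recall this notion and relate it to the group in
Proposition \ref{prop:main}.

Let $x$ be an isolated closed Reeb orbit of period $T$, possibly
iterated. Take a function $h$ with $h'(\rho_0)=T$ and
$h''(\rho_0)\neq0$, and consider the circle $\Gamma_x$ on the level
$\rho_0$. The group $\HF(h(\rho),\Gamma_x)$ depends only on $x$ and on
the sign of $h''(\rho_0)$. Indeed, replacing $h(\rho)$ by
$h(\rho_0\rho)/\rho_0$ merely rescales the Floer equation, so we may
take $\rho_0=1$. Then (LF1) applies to the linear interpolation
between two functions with the same sign.

For $h''(\rho_0)>0$, this group is the \emph{local symplectic
  homology} $\SH(x)$. Its equivariant counterpart for the group
$G=S^1$ is denoted by $\SH^G(x)$. We need two properties of these
groups, valid for an isolated orbit in any contact manifold of
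dimension $2m+1$. First, the Gysin sequence of \cite{BO} has a local
version, which contains the exact segment
\begin{equation}
  \label{eq:gysin}
  \SH^G_{q-1}(x)\longrightarrow\SH_q(x)\longrightarrow\SH^G_q(x);
\end{equation}
see \cite[Sect.\ 2.3]{GG} and \cite[Sect.\ 2]{CGG}. Second, by
\cite[Prop.\ 2.20]{GG},
\begin{equation}
  \label{eq:supp}
  \SH^G_q(x)=0\quad\text{when}\quad|q-\hmu(x)|>m .
\end{equation}

Since the logarithm is concave, we must also treat the other sign. The
resulting shift of degree is well known for non-degenerate orbits.

\begin{Lemma}
  \label{lem:concave}
  If $h''(\rho_0)<0$, then
  $\HF_q(h(\rho),\Gamma_x)\cong\SH_{q+1}(x)$.
\end{Lemma}

\begin{proof}
  For small $|\nu|$, consider near the level $\rho=1$ the Hamiltonians
  \[
    h_\nu(\rho)=T\rho+\tfrac13(\rho-1)^3-\nu(\rho-1).
  \]
  Since $x$ is isolated, the only one-periodic orbits of $h_\nu$ close
  to $x$ are the copies of $x$ on the levels $(\rho-1)^2=\nu$. For
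  $\nu=0$, there is one isolated circle. It disappears for $\nu<0$, so
  its local homology is zero. For $\nu>0$, it splits into two circles
  $\Gamma_\pm$ on the levels $1\pm\sqrt\nu$. On $\Gamma_\pm$, the sign
  of $h_\nu''$ is $\pm$, and the action is $\pm\frac23\nu^{3/2}$. By
  (LF2), an acyclic complex has a subcomplex computing
  $\HF(h_\nu,\Gamma_-)$, with quotient computing
  $\HF(h_\nu,\Gamma_+)=\SH(x)$. The connecting map
  $\SH_{q+1}(x)\to\HF_q(h_\nu,\Gamma_-)$ is therefore an isomorphism.
\end{proof}

An iteration $k$ of $x$ is \emph{admissible} if no Floquet multiplier
of $x$ other than $1$ is a $k$th root of unity. All sufficiently large
primes are admissible. Following \cite{GS}, we call $x$ a
\emph{symplectically degenerate maximum (SDM)} if
\[
  \SH^G_{k\hmu(x)+m}(x^k)\neq0
\]
for infinitely many admissible $k$. A change of trivialization along
$x$ shifts the grading and the mean index of $x^k$ by the same amount.
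So it does not matter that our trivializations differ from those in
\cite{GS}.

\subsection{Conley conjecture}

We can now state the result.

\begin{Theorem}[Contact Conley Conjecture; {\cite[Thm.\ 6.5]{GS}}]
  \label{thm:ccc}
  Let $M\to B$ be a prequantization bundle such that
  \begin{itemize}
  \item[\rm(i)] $B$ is symplectically aspherical, and
  \item[\rm(ii)] $\pi_1(B)$ is torsion free.
  \end{itemize}
  Let $\alpha$ be any contact form supporting the standard co-oriented
  contact structure on $M$, and suppose that no closed Reeb orbit of
  $\alpha$ in the class $\ff$ is an SDM. Then $\alpha$ has infinitely
  many simple closed Reeb orbits whose projections to $B$ are
  contractible. If, moreover, the class $\ff$ contains only finitely
  many closed Reeb orbits, then the class $\ff^k$ contains a simple
  one for every sufficiently large prime $k$.
\end{Theorem}

The hypotheses and conclusions are exactly those of \cite{GS}. In
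particular, $\alpha$ may be degenerate and may have contractible
orbits. We do not remove the SDM hypothesis. Under somewhat different
topological assumptions, this is done in \cite{GGM15,GGM18} by means
of contact homology. For non-degenerate forms, Xie, \cite{Xi},
recently used linearized contact homology to obtain infinitely many
simple orbits without assuming (ii), although their projections need
not then be contractible.

\begin{proof}[Proof of Theorem \ref{thm:ccc}]
  We start with an observation from \cite{GGM15}. Suppose that an
  iterate $y^l$ of a closed orbit $y$ is in the class $\ff^k$, where
  $k,l\geq1$. Then the projection of $y$ is a torsion element of
  $\pi_1(B)$, and so it is trivial by (ii). Hence $y$ is in a class
  $\ff^j$, and $jl=k$ because $\ff$ has infinite order.

  In particular, all orbits in the class $\ff$ are simple. If there
  are infinitely many of them, we are done. Assume that there are
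  finitely many. It suffices to prove the last assertion of the
  theorem, since the classes $\ff^k$ are distinct and project
  trivially to $B$.

  Suppose that for infinitely many primes $k$ the class $\ff^k$
  contains no simple orbit. For such $k$, the observation shows that
  every orbit in the class $\ff^k$ is the $k$th iterate of an orbit in
  the class $\ff$. So there are finitely many orbits in the class
  $\ff^k$, and they are isolated. Proposition \ref{prop:main} and
  Lemma \ref{lem:concave} give an orbit $x$ in the class $\ff$ with
  \[
    \SH_{m+1}(x^k)\neq0 .
  \]
  By the pigeonhole principle, one orbit $x$ serves for infinitely
  many primes $k$.

  For each of these primes, \eqref{eq:gysin} shows that
  $\SH^G_m(x^k)$ or $\SH^G_{m+1}(x^k)$ is non-zero. By
  \eqref{eq:supp}, we then have $0\leq k\hmu(x)\leq2m+1$. Since $k$
  can be arbitrarily large, $\hmu(x)=0$. Applying \eqref{eq:supp}
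  again, we get $\SH^G_{m+1}(x^k)=0$. Hence
  \[
    \SH^G_{k\hmu(x)+m}(x^k)=\SH^G_m(x^k)\neq0
  \]
  for infinitely many primes $k$, all but finitely many of which are
  admissible. Thus $x$ is an SDM, contrary to the hypothesis.
\end{proof}

\begin{Remark}
  In the proof of Proposition \ref{prop:main} one can take
  $a<2+\log k$. That proof then involves only the orbits of period
  less than $Ck$, where $C=e^{1+\delta}$, and requires only these to
  be finite in number. Consequently, the simple orbit in the last
  assertion of Theorem \ref{thm:ccc} can be found with period less
  than $Ck$.
\end{Remark}

\end{document}
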